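\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb}
\usepackage{hyperref}
\hypersetup{colorlinks=true, citecolor=blue}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\DB}{\underline{\Omega}}
\newcommand{\Sing}{\mathrm{Sing}}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\dbar}{\bar\partial}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Res}{Res}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}

\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}

\theoremstyle{remark}
\newtheorem{rmk}[equation]{Remark}

\begin{document}

\title[Stokes' formula and extension of forms]{Stokes' formula and extension of forms beyond rational singularities}
\author{Claude}
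\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Park's theorem on extending holomorphic forms, with or without log poles, from the smooth locus of a normal variety to a resolution of singularities. The main step is a weighted $L^2$ inequality, obtained from one integration by parts against a K\"ahler potential on the resolution. The proof needs no Hodge modules, Decomposition Theorem, vanishing theorem, or induction on hyperplane sections. The extension theorems of Flenner and Kebekus-Schnell for normal varieties are not assumed, and are proved along the way.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
\label{sec:intro}

The purpose of this paper is to reprove the extension theorem of Park \cite[Theorem 1.1]{Park23}, in its full generality, by elementary means. The idea is that the potential of a suitable K\"ahler form on a resolution has logarithmic singularities along the exceptional divisor. Integrating by parts against it bounds the poles of a form by the poles of forms of one degree higher. We first fix conventions and recall the theorem, and then state the two results from which we deduce it.

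All varieties are reduced, separated and of finite type over $\C$, and subvarieties may be reducible. The empty set has codimension $\infty$. We write $j:X_\reg\to X$ for the inclusion of the smooth locus, and a \textit{$p$-form on $X_\reg$} is an algebraic section of $\Omega^p_{X_\reg}$. For $X$ irreducible, a log resolution $\mu:(\widetilde X,E)\to(X,Z)$ is a proper birational morphism with $\widetilde X$ smooth and $E=\mu^{-1}(Z)_{\mathrm{red}}$ a simple normal crossing (snc) divisor. It need not be an isomorphism over $X\smallsetminus Z$.

\subsubsection*{\textnormal{\textbf{The extension theorem.}}}

When $X$ is normal, reflexivity of $\mu_*\Omega^p_{\widetilde X}$ means that, locally on $X$, forms on the smooth locus acquire no poles on $\widetilde X$. Reflexivity of $\mu_*\Omega^p_{\widetilde X}(\log E)$ means that they acquire at worst log poles along $E$.

\begin{thm}[Park]
\label{thm: main}
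Let $X$ be an irreducible normal variety. Assume that $X$ has rational singularities outside a closed subvariety $Z\subset\Sing(X)$, and Du Bois singularities outside a closed subvariety of codimension $m$. Then, for every log resolution $\mu:(\widetilde X,E)\to(X,Z)$,
\begin{enumerate}
\item $\mu_*\Omega^p_{\widetilde X}$ is reflexive if $0\le p\le\min\{\codim_XZ-1,\,m-2\}$;
\item $\mu_*\Omega^p_{\widetilde X}(\log E)$ is reflexive if $0\le p\le m-2$.
\end{enumerate}
\end{thm}

The theorem and its special cases were previously obtained by the following methods.

\begin{itemize}
\item Extension for $p\le\codim_X\Sing(X)-2$ is due to van Straten-Steenbrink \cite{vSS85} for isolated singularities and to Flenner \cite{Flenner88} in general, by Hodge theory. Graf \cite{Graf21} gave a simpler proof of the version allowing log poles, based on Bogomolov-Sommese vanishing. See also \cite[Theorem A.1]{KRT26} for a variant.
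\item The log canonical case is due to Greb-Kebekus-Kov\'acs-Peternell \cite{GKKP11}, who use the minimal model program and vanishing theorems.
\item The case $Z=\emptyset$ is due to Kebekus-Schnell \cite{KS21}, who use Hodge modules and the Decomposition Theorem.
\item The case where $X$ is Du Bois and $Z=\Sing(X)$ was proved independently of Park by Tighe \cite{Tighe23}, building on \cite{KS21}. See also Graf-Kov\'acs \cite{GK14}.
\item For the general case, Park uses mixed Hodge modules to identify the Du Bois complex of the pair $(X,Z)$ with $R\mu_*\O_{\widetilde X}(-E)$. He then bounds the supports of graded de Rham complexes by induction on hyperplane sections.
\end{itemize}

We use none of these results. Beyond basic algebraic geometry and calculus, we need resolution of singularities, Grothendieck duality, and Du Bois' triangle for a resolution. The last two occur only in Lemma \ref{lem: top}, which translates the hypotheses into statements about forms of top degree. The other results of \cite{Park23}, including the description of the Du Bois complex of a pair, are neither needed nor reproved here.

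\subsubsection*{\textnormal{\textbf{Reduction to forms of top degree.}}}

Let $X$ be an irreducible normal affine variety of dimension $n$. We fix a resolution $\pi:Y\to X$ which is the blow-up of an ideal with zero set $\Sing(X)$, and for which $D=\pi^{-1}(\Sing(X))_{\mathrm{red}}$ is an snc divisor (see Section \ref{sec: resolution}). Forms on $X_\reg=Y\smallsetminus D$ are regarded as rational forms on $Y$.

\begin{defn}
A $p$-form on $X_\reg$ is \textit{regular} (resp.\ \textit{logarithmic}) \textit{over} an open set $U\subset X$ if it is a section of $\Omega^p_Y$ (resp.\ $\Omega^p_Y(\log D)$) on $\pi^{-1}(U)$. When $U=X$, we simply call it \textit{regular} (resp.\ \textit{logarithmic}).
\end{defn}

Theorem \ref{thm: main} comes from three applications of the following criterion. For $J\subset\{1,\dots,r\}$, we put $dt_J=\bigwedge_{l\in J}dt_l$, with $dt_\emptyset=1$.

\begin{thm}
\label{thm: criterion}
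Let $W\subset X$ be a closed subvariety, and let $t=(t_1,\dots,t_r):X\to\C^r$, $r\ge0$, be a morphism whose restriction to $W$ is finite. Let $\alpha$ be a $p$-form on $X_\reg$ which is regular (resp.\ logarithmic) over $X\smallsetminus W$. Assume that each form of degree $n$ in the list
\begin{equation}
\label{eqn: list}
dt_J\wedge\alpha,\qquad dt_J\wedge d\alpha\qquad\qquad(J\subset\{1,\dots,r\})
\end{equation}
is regular (resp.\ logarithmic). Then $\alpha$ is regular (resp.\ logarithmic).
\end{thm}

Testing a form by wedging it and its derivative up to degree $n$ is an idea of Kebekus-Schnell: the case $W=X$ is \cite[Theorems 1.1 and 1.2]{KS21} in our algebraic setting. For isolated singularities, compare \cite[Corollary 1.4]{vSS85}. The freedom to choose $W$ accounts for the codimensions in Theorem \ref{thm: main}. Indeed, we can take $r=\dim W$. The list then has no member of degree $n$ if $p\le\codim_XW-2$, and just one if $p=\codim_XW-1$.

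\subsubsection*{\textnormal{\textbf{An inequality of Hardy type.}}}

On a K\"ahler manifold $(M,\kappa)$ of dimension $n$, we normalize the pointwise hermitian product of $(q,0)$-forms by
\begin{equation}
\label{eqn: norm}
\langle\beta,\beta'\rangle\,\kappa^n=i^{q^2}\beta\wedge\overline{\beta'}\wedge\kappa^{n-q}.
\end{equation}
This is positive definite: at a point where $\kappa=i\sum dy_l\wedge d\bar y_l$, the forms $dy_J$ with $|J|=q$ are orthogonal of squared length $(n-q)!/n!$. The next estimate takes over the role of Hodge modules.

\begin{thm}
\label{thm: Hardy}
Suppose that $\kappa=i\partial\dbar\varphi$ for a smooth function $\varphi:M\to\R$. Let $\rho:M\to\R$ be a smooth function such that $\Supp\rho\cap\{\varphi\ge c\}$ is compact for all $c\in\R$, and let $g:\R\to\R$ be smooth with $g>0$ and $g'>0$. Then every holomorphic $q$-form $\beta$ on $M$ with $q\le n-1$ satisfies
$$
\int_M g(\varphi)\,|\rho\beta|^2\,\kappa^n\le\int_M\frac{g(\varphi)^2}{4g'(\varphi)}\,\bigl|\rho\,d\beta+2\,\partial\rho\wedge\beta\bigr|^2\,\kappa^n.
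$$
\end{thm}

The weight $g(s)=1+e^{\eps s}$ gives the regular case of Theorem \ref{thm: criterion}, and $g(s)=e^{\eps s}$ gives the logarithmic case.

Deriving $L^2$ estimates from a K\"ahler potential is a familiar technique, used for instance by Donnelly-Fefferman \cite{DF83}, and Ohsawa \cite{Ohsawa87} applied $L^2$ methods to the smooth locus of a singular space. Kebekus and Schnell ask for an analytic proof of their criterion after \cite[Theorem 1.1]{KS21}. Our contribution is the observation that this one estimate, with a cut-off function adapted to $t$, suffices for singular loci of any dimension.

\subsubsection*{\textnormal{\textbf{Overview of the paper.}}}

Section \ref{sec: resolution} constructs the potential and records two standard facts on log forms. Section \ref{sec: Hardy} proves Theorem \ref{thm: Hardy}, and Section \ref{sec: top} treats forms of top degree. Theorems \ref{thm: criterion} and \ref{thm: main} are proved in Section \ref{sec: proofs}.

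\section{Overview of forms on a resolution}
\label{sec: resolution}

Let $X\subset\C^N$ be an irreducible normal closed subvariety of dimension $n$. By Hironaka's theorem, a sequence of blow-ups with centers over $\Sing(X)$ yields a resolution $\pi:Y\to X$ for which $D=\pi^{-1}(\Sing(X))_{\mathrm{red}}$ is snc \cite[Theorem 3.36]{Kollar07}. Such a composition is the blow-up of a single ideal $I=(f_0,\dots,f_e)$ with zero set $\Sing(X)$; see \cite[Tag 080B]{Stacks}. The restriction of $\pi$ over an affine open subset of $X$ is a resolution of the same kind. We omit $\pi^*$ from the notation for functions and forms.

\subsubsection*{\textnormal{\textbf{The K\"ahler potential.}}}

The manifold $Y$ is the closure in $\C^N\times\mathbb P^e$ of the graph of $[f_0:\dots:f_e]$. With $z$ the coordinates of $\C^N$, define
$$
\varphi=|z|^2+\log\left(|f_0|^2+\dots+|f_e|^2\right)\quad\text{on }Y\smallsetminus D.
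$$
Then $\kappa=i\partial\dbar\varphi$ is the restriction of the sum of the Euclidean and Fubini-Study forms, so it extends to a K\"ahler form on all of $Y$.

Write $I\O_Y=\O_Y(-A)$, where $A$ is an effective divisor with support $D$. Take local coordinates in which $D=\{y_1\cdots y_b=0\}$, and let $a_1,\dots,a_b\ge1$ be the corresponding coefficients of $A$. After division by $y_1^{a_1}\cdots y_b^{a_b}$, the functions $f_0,\dots,f_e$ are holomorphic and have no common zero. Hence
\begin{equation}
\label{eqn: potential}
e^{\varphi}=|y_1|^{2a_1}\cdots|y_b|^{2a_b}\cdot(\text{a smooth positive function}).
\end{equation}

\subsubsection*{\textnormal{\textbf{Two facts on log forms.}}}

The first lemma allows us to work on $Y$ in place of $\widetilde X$.

\begin{lem}
\label{lem: comparison}
Let $Z\subset\Sing(X)$ be closed and let $\mu:(\widetilde X,E)\to(X,Z)$ be a log resolution.
\begin{enumerate}
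\item If every $p$-form on $X_\reg$ is regular, then $\mu_*\Omega^p_{\widetilde X}$ is reflexive.
\item If every $p$-form on $X_\reg$ is logarithmic, and is regular over $X\smallsetminus Z$, then $\mu_*\Omega^p_{\widetilde X}(\log E)$ is reflexive.
\end{enumerate}
\end{lem}

\begin{proof}
Both sheaves are contained in the reflexive sheaf $j_*\Omega^p_{X_\reg}$, which is globally generated since $X$ is affine. So it is enough to show that each $p$-form $\alpha$ on $X_\reg$ is a section of $\Omega^p_{\widetilde X}$, resp.\ $\Omega^p_{\widetilde X}(\log E)$. These sheaves are locally free, so we may check this at the generic point of each prime divisor $P\subset\widetilde X$.

Since $\pi$ is proper, the birational map $\widetilde X\dashrightarrow Y$ is a morphism at that point. In case (1), and in case (2) when $P\not\subset E$, the form $\alpha$ has no pole at the image point, and hence none along $P$. Finally, let $P\subset E$ have local equation $x$. A local equation $y$ of a component of $D$ pulls back to $vx^k$ with $v$ a unit, so $dy/y$ pulls back to $k\,dx/x+dv/v$. Thus sections of $\Omega^p_Y(\log D)$ have at worst log poles along $P$.
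\end{proof}

From now on, $\chi:\R\to[0,1]$ is a fixed smooth nondecreasing function, equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$. The second lemma is a special case of Deligne's theorem that global log forms are closed \cite[3.2.14]{Deligne71}. It has a short direct proof; for an analytic proof in all degrees, see Noguchi \cite{Noguchi95}.

\begin{lem}
\label{lem: closed}
Let $G$ be a smooth projective variety of pure dimension $p\ge1$, and $\Delta$ a reduced snc divisor on $G$. Then every $\gamma\in H^0(G,\Omega^{p-1}_G(\log\Delta))$ is closed.
\end{lem}

\begin{proof}
If $p=1$, then $\gamma$ is a locally constant function. Let $p>1$. The residue of $d\gamma$ along a component of $\Delta$ is $\pm d(\Res\gamma)$, which is zero by induction on $p$. So the top-degree form $d\gamma$ is holomorphic on $G$. Put $\psi=\log\|s\|^2$, where $s$ is a section of $\O_G(\Delta)$ defining $\Delta$ and $\|\cdot\|$ is a smooth hermitian metric. Stokes' formula on $G\smallsetminus\Delta$ gives
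$$
\int\chi(\psi+k)\,d\gamma\wedge\overline{d\gamma}=-\int\chi'(\psi+k)\,\partial\psi\wedge\gamma\wedge\overline{d\gamma}.
$$
The form $\partial\psi\wedge\gamma$ is a $C^\infty$ section of $\Omega^p_G(\log\Delta)$. Its coefficient is therefore locally $O(|y_1\cdots y_b|^{-1})$, where $\Delta=\{y_1\cdots y_b=0\}$, and so it is integrable. As $k\to\infty$, the functions $\chi'(\psi+k)$ are uniformly bounded and tend to $0$ pointwise. By dominated convergence, $\int d\gamma\wedge\overline{d\gamma}=0$, and hence $d\gamma=0$.
\end{proof}

\section{A weighted inequality for holomorphic forms}
\label{sec: Hardy}

This section contains the integration by parts on which the paper rests.

\begin{proof}[Proof of Theorem \ref{thm: Hardy}]
Let $u$ be a real smooth function with compact support on $M$. As $q\le n-1$, we can define the $(n,n-1)$-form
$$
\Phi=i^{(q+1)^2}\,\partial\varphi\wedge\beta\wedge\overline{u\beta}\wedge\kappa^{n-q-1}.
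$$
We have $\dbar\beta=0$, $\dbar\kappa=0$, $\dbar\partial\varphi=i\kappa$, and $i^{(q+1)^2+1}=(-1)^{q+1}i^{q^2}$. In the notation \eqref{eqn: norm}, this gives
$$
d\Phi=\dbar\Phi=(-1)^{q+1}\Bigl(u|\beta|^2+\bigl\langle\partial\varphi\wedge\beta,\,\partial(u\beta)\bigr\rangle\Bigr)\kappa^n.
$$
By Stokes' formula,
\begin{equation}
\label{eqn: Stokes}
\int_Mu|\beta|^2\,\kappa^n=-\int_M\bigl\langle\partial\varphi\wedge\beta,\,\partial(u\beta)\bigr\rangle\,\kappa^n.
\end{equation}

Take $u=\rho^2h(\varphi)$ with $h(s)=\chi(s+k)g(s)$. Its support lies in the compact set $\Supp\rho\cap\{\varphi\ge-k\}$. Setting
$$
\sigma=\rho\,\partial\varphi\wedge\beta,\qquad\tau=\rho\,d\beta+2\,\partial\rho\wedge\beta,
$$
we have $\partial(u\beta)=\rho\,\bigl(h'(\varphi)\sigma+h(\varphi)\tau\bigr)$. Since $\chi$ is nondecreasing, $h'(s)\ge\chi(s+k)g'(s)$. Thus \eqref{eqn: Stokes} yields
\begin{align*}
\int_M\chi(\varphi+k)\,g(\varphi)\,|\rho\beta|^2\,\kappa^n
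&=-\int_M\Bigl(h(\varphi)\langle\sigma,\tau\rangle+h'(\varphi)|\sigma|^2\Bigr)\kappa^n\\
&\le\int_M\chi(\varphi+k)\Bigl(g(\varphi)|\sigma||\tau|-g'(\varphi)|\sigma|^2\Bigr)\kappa^n\\
&\le\int_M\frac{g(\varphi)^2}{4g'(\varphi)}\,|\tau|^2\,\kappa^n,
\end{align*}
where the last step is completing the square in $|\sigma|$. Now let $k\to\infty$ and apply monotone convergence.
\end{proof}

\begin{rmk}
The term containing $\chi'$ has a favorable sign and is discarded. This is why nothing has to be assumed about the growth of $\beta$ as $\varphi\to-\infty$.
\end{rmk}

\section{Top-degree forms on rational and Du Bois singularities}
\label{sec: top}

We keep the notation of Section \ref{sec: resolution}. The variety $X$ has rational (resp.\ Du Bois) singularities when $\O_X\to R\pi_*\O_Y$ (resp.\ $\O_X\to\DB^0_X$) is a quasi-isomorphism. Both conditions are local. The only further property of the Du Bois complex that we use is the distinguished triangle
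\begin{equation}
\label{eqn: triangle}
R\pi_*\O_Y(-D)\to\DB^0_X\to\DB^0_{\Sing(X)}\xrightarrow{+1}
\end{equation}
in $D^b_{coh}(X,\O_X)$. It holds because $Y$ is smooth, $D$ is snc, and $\pi$ is an isomorphism over $X_\reg$; see \cite[Proposition 4.11]{DuBois81} and \cite[\S3.C]{Kovacs11}.

The next lemma is known. The rational case is part of Kempf's criterion, and for the Du Bois case see \cite{KSS10,GK14,Tighe23}. One argument covers both.

\begin{lem}
\label{lem: top}
If $X$ has rational (resp.\ Du Bois) singularities, then every $n$-form on $X_\reg$ is regular (resp.\ logarithmic).
\end{lem}

\begin{proof}
Put $D'=0$ (resp.\ $D'=D$). By the definition (resp.\ by \eqref{eqn: triangle}), there is a morphism $R\pi_*\O_Y(-D')\to\O_X$ which is an isomorphism on $X_\reg$. Its Grothendieck dual is a morphism
$$
\omega_X^\bullet\to R\pi_*\Omega^n_Y(D')[n].
$$
As $X$ is normal, $\mathcal H^{-n}(\omega^\bullet_X)\cong j_*\Omega^n_{X_\reg}$. Taking cohomology in degree $-n$ therefore gives the first arrow in
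$$
j_*\Omega^n_{X_\reg}\to\pi_*\Omega^n_Y(D')\hookrightarrow j_*\Omega^n_{X_\reg}.
$$
The composition is $j_*$ of its restriction to $X_\reg$, and that restriction is an automorphism. So the inclusion on the right is surjective. Since $\Omega^n_Y(D)=\Omega^n_Y(\log D)$, this is the assertion.
\end{proof}

\section{Proofs of the extension theorems}
\label{sec: proofs}

\subsection{Proof of the extension criterion, Theorem \ref{thm: criterion}}

We treat the two cases together, and write \textit{good} for regular in the first case and for logarithmic in the second. Goodness over an open set is preserved by $d$ and by wedging with $dt_l$. So all members of the list \eqref{eqn: list} are good over $X\smallsetminus W$. We prove by descending induction on the degree that they are good over $X$. As $\alpha$ is a member, this proves the theorem.

Members of degree greater than $n$ vanish, and those of degree $n$ are good by assumption. Let $\beta$ be a member of degree $q\le n-1$. Up to sign, each of the forms
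\begin{equation}
\label{eqn: higher}
d\beta,\quad dt_1\wedge\beta,\quad\dots,\quad dt_r\wedge\beta
\end{equation}
is zero or a member of degree $q+1$, and so is good. Let $F$ be a component of $D$, and pick a point $o\in F$ on no other component. It suffices to show that $\beta$ has no pole (resp.\ at worst a log pole) along $F$ near $o$.

\textbf{Step 1.} \textit{The cut-off function.}
Choose a real $\rho_1\in C_c^\infty(\C^r)$ with $\rho_1(t(o))=1$. Since $t|_W$ is finite, hence proper, the set
$$
K=\{\pi(o)\}\cup\bigl(W\cap t^{-1}(\Supp\rho_1)\bigr)\subset\C^N
$$
is compact. Choose a real $\rho_2\in C_c^\infty(\C^N)$ equal to $1$ near $K$. We pull both functions back to $Y$ and put $\rho=\rho_1\rho_2$. Then $\rho(o)=1$, and $\rho$ has compact support because $\pi$ is proper. We have
$$
\tau:=\rho\,d\beta+2\,\partial\rho\wedge\beta
=\rho\,d\beta+2\rho_2\sum_{l=1}^r\frac{\partial\rho_1}{\partial t_l}\,dt_l\wedge\beta+2\rho_1\,\partial\rho_2\wedge\beta.
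$$
The first two terms are combinations of the good forms \eqref{eqn: higher} with smooth coefficients. In the third term, $\rho_1\,\partial\rho_2$ vanishes near $\pi^{-1}(W)$ by the choice of $K$, and $\beta$ is good over $X\smallsetminus W$. Therefore $\tau$ is a compactly supported $C^\infty$ section of $\Omega^{q+1}_Y$ (resp.\ $\Omega^{q+1}_Y(\log D)$).

\textbf{Step 2.} \textit{The estimate.}
By \eqref{eqn: potential}, $e^\varphi$ extends to a continuous function on $Y$ with zero set $D$. Hence $\varphi$ is bounded above on $\Supp\rho$, and $\Supp\rho\cap\{\varphi\ge c\}$ is a compact subset of $Y\smallsetminus D$ for all $c$. So Theorem \ref{thm: Hardy} applies on $M=Y\smallsetminus D$. Fix $\eps>0$ such that all coefficients of $\eps A$ are less than $1$. Recall that $\kappa$ is a K\"ahler form on all of $Y$, so its norms and volume form are locally comparable to the Euclidean ones in the coordinates of \eqref{eqn: potential}.

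In the regular case, take $g(s)=1+e^{\eps s}$. For some constant $C$, we get
$$
\int_M|\rho\beta|^2\,\kappa^n\le C\int_Me^{-\eps\varphi}|\tau|^2\,\kappa^n.
$$
The right side is finite, since its integrand is locally $O\bigl(\prod_l|y_l|^{-2\eps a_l}\bigr)$ and $\eps a_l<1$. Thus $\beta$ is square integrable near $o$, and so it has no pole along $F$.

In the logarithmic case, take $g(s)=e^{\eps s}$. We get
$$
\int_Me^{\eps\varphi}|\rho\beta|^2\,\kappa^n\le\frac1{4\eps}\int_Me^{\eps\varphi}|\tau|^2\,\kappa^n.
$$
The right side is finite, since its integrand is locally $O\bigl(\prod_l|y_l|^{2\eps a_l-2}\bigr)$ and $\eps a_l>0$. Let $F=\{y_1=0\}$ near $o$, and let $k$ be the order of the pole of $\beta$ along $F$. The integrability of $|y_1|^{2\eps a_1}|\beta|^2$ near $o$ forces $k<1+\eps a_1<2$. We can therefore write
$$
\beta=\frac{\beta_1}{y_1}+\frac{dy_1}{y_1}\wedge\beta_2,
$$
where $\beta_1,\beta_2$ are holomorphic and do not involve $dy_1$. Modulo forms with at most a simple pole, $d\beta$ equals $-y_1^{-2}\,dy_1\wedge\beta_1$. Since $d\beta$ is logarithmic, $y_1$ divides $\beta_1$. So $\beta$ has at worst a log pole along $F$, and the induction is complete.
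\qed

\subsection{Proof of Theorem \ref{thm: main}}

Reflexivity is local, and passing to an open subset does not decrease codimensions. So we may assume that $X$ is affine and use the notation of Section \ref{sec: resolution}. Let $B\subset X$ be a closed subvariety of codimension $m$ outside which $X$ is Du Bois, and let $\alpha$ be a $p$-form on $X_\reg$. By Lemma \ref{lem: comparison}, part (2) follows from Claims 1 and 2 below, and part (1) follows from Claim 3. The plan of first obtaining log poles and then removing them also appears in \cite{Tighe23}, for $Z=\Sing(X)$.

\textbf{Claim 1.} The form $\alpha$ is regular over $X\smallsetminus Z$ and logarithmic over $X\smallsetminus B$.

Let $U$ be an affine open subset of $X\smallsetminus Z$ (resp.\ $X\smallsetminus B$). By Lemma \ref{lem: top}, all $n$-forms on $U_\reg$ are regular (resp.\ logarithmic). Apply Theorem \ref{thm: criterion} to $U$, with $W=U$ and $t$ a closed embedding.

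\textbf{Claim 2.} If $p\le m-2$, then $\alpha$ is logarithmic.

By Claim 1, we may assume $B\ne\emptyset$. Noether normalization gives a finite morphism $B\to\C^r$ with $r=n-m$. Lift its components to $X$ to obtain $t:X\to\C^r$. The forms \eqref{eqn: list} have degree at most $r+p+1\le n-1$, so none has degree $n$. Theorem \ref{thm: criterion} with $W=B$, together with Claim 1, gives the claim.

\textbf{Claim 3.} If $\alpha$ is logarithmic and $p\le\codim_XZ-1$, then $\alpha$ is regular.

By Claim 1, $\alpha$ is regular over $X\smallsetminus Z$, and we may assume $Z\neq\emptyset$. As before, choose $t:X\to\C^r$ finite on $Z$, with $r=\dim Z$. Then $r+p+1\le n$. We apply Theorem \ref{thm: criterion} with $W=Z$. If $r+p+1<n$, there is nothing to check. Otherwise $p=\codim_XZ-1$, which is at least $1$ by normality, and we must show that the single $n$-form
$$
\theta=dt_1\wedge\dots\wedge dt_r\wedge d\alpha
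$$
is regular. It is logarithmic, and regular over $X\smallsetminus Z$. So it suffices to prove $\Res_F\theta=0$ for each component $F$ of $D$ with $\pi(F)\subset Z$.

Put $\Delta=(D-F)|_F$ and $\gamma=\Res_F\alpha\in H^0(F,\Omega_F^{p-1}(\log\Delta))$. On $F$ we have
$$
\Res_F\theta=\pm\,dt_1\wedge\dots\wedge dt_r\wedge d\gamma.
$$
If $t|_F:F\to\C^r$ is not dominant, then $dt_1\wedge\dots\wedge dt_r$ vanishes on $F$, and we are done. Suppose that it is dominant. Its fibers are projective, because $F\to Z$ is projective and $t|_Z$ is finite. Let $G$ be a general fiber. By generic smoothness, applied to $F$ and to the strata of $\Delta$, the map $t|_F$ is a submersion along $G$, the fiber $G$ is smooth of pure dimension $n-1-r=p$, and $\Delta|_G$ is a reduced snc divisor. By Lemma \ref{lem: closed}, the pullback of $d\gamma$ to $G$ is zero. This says exactly that $dt_1\wedge\dots\wedge dt_r\wedge d\gamma$ vanishes at the points of $G\smallsetminus\Delta$. The general fibers cover a dense open subset of $F$, so $\Res_F\theta=0$.

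This proves Claim 3, and with it Theorem \ref{thm: main}.
\qed

\begin{rmk}
The hypotheses on the singularities were used only through Lemma \ref{lem: top}. Theorem \ref{thm: main} thus holds whenever $n$-forms are locally regular outside $Z$ and locally logarithmic outside a closed subvariety of codimension $m$. The first condition says that $X\smallsetminus Z$ is weakly rational in the sense of \cite{KS21}; compare \cite[Remark 1.4]{Park23}.
\end{rmk}

\end{document}
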